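\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\del}{\partial}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}

\begin{document}

\title{Euler classes of taut foliations and $L$--space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Euler classes of the taut foliations on a surgery along an
$L$--space knot which are transverse to the core of the surgery. More
generally, we show that a taut foliation of the knot exterior which is
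transverse to the meridians is homotopic, as a plane field, to the fibration.
Thus only one of the $2g$ relative Euler classes allowed by Thurston's
inequality occurs. As an application, we find when such a foliation on the
surgered manifold has vanishing Euler class. The proof uses contact pairs and
the contact Ozsv\'ath--Szab\'o invariant.
\end{abstract}

\maketitle

\section{Introduction}

Thurston proved that the Euler class of a co--oriented taut foliation lies in
the unit ball of the dual Thurston norm, and raised the problem of deciding
which classes arise in this way~\cite{Th}. The vertices of the ball are
realized by the work of Gabai~\cite{Ga}, whereas some other integral classes of
norm one are not~\cite{GY, Ya1}. The classes in the interior of the ball are
poorly understood; see~\cite{Ya2} for a survey. In this paper we solve the
problem for exteriors of $L$--space knots, under the boundary condition which
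is relevant to Dehn surgery.

Let $K\subset S^3$ be a nontrivial knot of genus $g$, with exterior $M$,
meridian $\mu$ and Seifert longitude $\lambda$. The class $p\mu+q\lambda$ has
\emph{slope} $p/q$, and $K_r$ denotes the core of the surgery in $S^3_r(K)$.
Recall that $K$ is an \emph{$L$--space knot} if $S^3_r(K)$ is a Heegaard Floer
$L$--space for some $r>0$. Such a knot is fibered~\cite{Ni}. Up to mirror
image, this class contains all knots with a lens space surgery, so it includes
hyperbolic knots of arbitrarily large genus.

Our foliations are co--oriented, and have smooth leaves tangent to a continuous
plane field. A foliation of a closed manifold is \emph{taut} if every point
lies on a closed transversal. By a taut foliation of $M$ we mean the
restriction of a taut foliation of a closed, oriented 3--manifold containing
$M$. By doubling, this covers every foliation of $M$ which is a product near
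$\del M$ and has a closed transversal through each point.

Fix a fibration of $\del M$ by meridians, and suppose that a foliation $\cF$ of
$M$ is transverse to them. We always orient $K$ so that its meridians are
\emph{positively} transverse to $\cF$. The line field $T\cF\cap T\del M$
trivializes $T\cF$ along $\del M$, so there is a relative Euler class
$e(\cF)\in H^2(M,\del M;\Z)$. If $\Sigma$ is a Seifert surface of $K$, then
$\langle e(\cF),[\Sigma]\rangle$ is odd, and by~\cite{Th} its absolute value is
at most $2g-1$. This leaves $2g$ possibilities. Our main result excludes all of
them but one.

\begin{thm}\label{t:main}
Let $K$ be an $L$--space knot of genus $g$, and let $\cF$ be a taut foliation
of its exterior which is transverse to the meridians. Then
\[
\langle e(\cF),[\Sigma]\rangle=1-2g.
\]
Moreover, $T\cF$ is homotopic to the tangent plane field of the fibration,
through plane fields transverse to the meridians.
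\end{thm}

No assumption is made on the position of $\cF$ with respect to the fibration,
or to any flow, in the interior of $M$. The statement is false for general
fibered, strongly quasipositive knots (Remark~\ref{r:cable}). For closed
manifolds we obtain:

\begin{cor}\label{c:closed}
Let $K$ be an $L$--space knot of genus $g$, let $r=p/q$ with $p,q$ coprime and
$q>0$, and fix an orientation of $K_r$. All the taut foliations $\cF$ of
$S^3_r(K)$ which are positively transverse to $K_r$ have homotopic tangent
plane fields, and they satisfy
\[
PD\, e(\cF)=\bigl(1-(2g-1)q\bigr)[K_r].
\]
In particular, $e(\cF)=0$ if and only if $(2g-1)q\equiv 1 \pmod p$.
\end{cor}

To compare this with earlier work, recall that foliations transverse to the
core have been constructed by Roberts~\cite{Ro} for fibered knots; for closures
of positive braids see Krishna~\cite{Kr} and Nie~\cite{Nie}. Hu~\cite{Hu} gave
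a criterion for the vanishing of the Euler class of a foliation transverse to
the core, and the formula of Corollary~\ref{c:closed} is her computation
combined with Theorem~\ref{t:main}. Her criterion depends on the integer
$\langle e(\cF),[\Sigma]\rangle$, which can be read off from specific
constructions but was not known for an arbitrary foliation. For torus knots one
can appeal to the structure of essential laminations in Seifert fibered
spaces~\cite{Br}. For hyperbolic knots, Floer homology gives obstructions
coming from the groups of the surgered manifold~\cite{Lin, OSgen}. The
nonvanishing of these groups is far from sufficient here: for instance,
$HF^+(S^3_0(K))$ is nonzero in every spin$^c$ structure permitted by Thurston's
inequality.

We point out two limits of our results. We do not determine which slopes $r$
admit a foliation transverse to $K_r$, and we say nothing about foliations of
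$S^3_r(K)$ to which $K_r$ cannot be made transverse.

The idea of the proof is as follows. We approximate $\cF$ by a positive contact
structure, and let its planes keep rotating in a collar of $\del M$ until they
have gone \emph{past} the meridional slope. Closing up with a Seifert fibered
piece, we show that the contact invariant survives. At this point we have
reached a large integral slope, whose dual knot has simple knot Floer homology,
and this forces a positive contact surgery along $K$ to have nonzero invariant.
Modifying a pair of contact structures near a boundary torus, in place of a
foliation, is a method of Massoni and Zung~\cite{Ma1, MZ}. The knot Floer
homology of the dual knot was used to detect contact invariants by Hedden and
Plamenevskaya~\cite{HP} and by Li, Wan and Zhou~\cite{LWZ}.

Section~\ref{s:prelim} contains the results that we quote. In
Section~\ref{s:rot} we construct the rotated contact structure and prove that
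its invariant is nonzero. Theorem~\ref{t:main} and Corollary~\ref{c:closed} are
proved in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

\subsection*{Contact pairs}
A \emph{taut pair} on a closed, oriented 3--manifold consists of a negative
contact structure $\xi_-$ and a positive contact structure $\xi_+$, both
co--oriented, such that every point lies on a loop positively transverse to
both of them.

\begin{thm}[\cite{Bo, ET, KR}]\label{t:approx}
A taut foliation of a closed, oriented 3--manifold, other than the foliation of
$S^1\times S^2$ by spheres, is $C^0$--approximated by positive and by negative
contact structures. Sufficiently close approximations form a taut pair.\qed
\end{thm}

\begin{thm}[\cite{CF, ET, Ma1}]\label{t:pair}
If $(\xi_-,\xi_+)$ is a taut pair on $Y$, then there is a closed 2--form which
is positive on both $\xi_-$ and $\xi_+$, and $(Y,\xi_+)$ is weakly
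semi--fillable.\qed
\end{thm}

Both statements can be found in this form in the survey~\cite{Ma2}.

\subsection*{Transverse contact structures}
Let $Z(e,\ell)$ be the Seifert fibered 3--manifold given by surgery on an
$e$--framed unknot together with $\ell$ of its meridians, each framed by $-2$.
We have $-Z(e,\ell)=Z(-e-\ell,\ell)$. By~\cite[Theorem~1.3]{LM}, $Z(e,\ell)$
carries a positive contact structure transverse to the fibers whenever
$e\leq -2$. Applying this to both orientations gives:

\begin{thm}[\cite{LM}]\label{t:LM}
If $2-\ell\leq e\leq -2$, then $Z(e,\ell)$ carries both a positive and a
negative contact structure transverse to the fibers.\qed
\end{thm}

The exterior $S_\ell$ of a regular fiber of $Z(e,\ell)$ does not depend on $e$.
It is a rational homology solid torus, and its rational longitude is not the
fiber. The curve $m_e\subset\del S_\ell$ which is filled to obtain $Z(e,\ell)$
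meets the fiber once, and $m_{e+1}-m_e$ is the class of the fiber (suitably
oriented).

\subsection*{Contact invariants}
We use coefficients in $\F=\Z/2\Z$, and refer to~\cite{Ho} for convex tori and
basic slices. A closed contact 3--manifold has an invariant
$c(\xi)\in\hf(-Y)$, which vanishes if $\xi$ is overtwisted~\cite{OScont}. A
contact manifold with convex boundary has an invariant $EH$ in sutured Floer
homology~\cite{HKM}.

\begin{lem}\label{l:sub}
Let $(\xi_-,\xi_+)$ be a taut pair on a rational homology sphere $Y$. Then
every compact, codimension--zero submanifold of $(Y,\xi_+)$ with convex
boundary has $EH\neq0$.
\end{lem}

\begin{proof}
Capping off the other boundary component of the semi--filling given by
Theorem~\ref{t:pair}, we get a weak filling of $(Y,\xi_+)$~\cite{El, Et}. Since
$b_1(Y)=0$, it can be deformed to a strong filling~\cite{OO}. Hence
$c(\xi_+)\neq 0$ by~\cite{Gh, OSgen}. By~\cite[Theorem~4.5]{HKM}, the invariant
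of a contact manifold vanishes as soon as that of a submanifold does.
\end{proof}

An oriented Legendrian knot $L\subset(Y,\xi)$ has an invariant
$\mathfrak L(L)\in HFK^-(-Y,L)$, represented by a single generator of a doubly
pointed Heegaard diagram~\cite{LOSS}. We need two of its properties.
\begin{itemize}
\item Setting $U=1$ sends $\mathfrak L(L)$ to $c(\xi)$~\cite{LOSS}.
\item To the complement of a standard neighborhood of $L$, attach a basic slice
whose outer dividing curves are meridians of $L$. The invariant $EH$ of the
result is the class $\widehat{\mathfrak L}(L)\in\hfk(-Y,L)$ obtained by setting
$U=0$. The two signs of the basic slice correspond to the two orientations of
$L$~\cite{SV}.
\end{itemize}
The cited papers assume that $L$ is null--homologous. The two properties are
identifications of generators in diagrams built from an open book, and their
proofs do not use this assumption (cf.~\cite[Section~3]{LWZ}).

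\begin{lem}\label{l:simple}
Let $L$ be an oriented Legendrian knot in a contact rational homology sphere
$(Y,\xi)$, with $\dim\hfk(Y,L)=|H_1(Y;\Z)|$. If
$\widehat{\mathfrak L}(L)\neq0$, then $c(\xi)\neq 0$.
\end{lem}

\begin{proof}
The group $\hfk(-Y,L)$ has dimension one in each spin$^c$ structure of $Y$.
Therefore the corresponding summand of $CFK^-(-Y,L)$ is homotopy equivalent to
$\F[U]$ with zero differential. The class $\mathfrak L(L)$ is homogeneous and
does not vanish at $U=0$, so it is the generator of such a summand. Hence it
does not vanish at $U=1$.
\end{proof}

\subsection*{Contact surgery}
Let $L$ be a Legendrian knot and $j\geq 2$ an integer. There are two tight
contact structures on the solid torus which can be used in a contact
$j$--surgery along $L$. The results are the structures usually denoted by
$\xi_j^-(L)$, for the two orientations of $L$.

\begin{thm}[\cite{Go, MT}]\label{t:surgery}
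Let $\xi$ be any positive contact structure on $S^3$, and let $L$ be an
oriented Legendrian knot of type $K$. If $c(\xi^-_j(L))\neq 0$, then $\xi$ is
the standard tight structure $\xi_{st}$, and
\[
\tb(L)-\rot(L)=2\tau(K)-1.
\]
\end{thm}

Indeed, by~\cite[Theorem~1.1]{MT} the class $c(\xi_j^-(L))$ is the image of
$c(\xi)$ under a cobordism map, so $\xi$ is tight. The equality is then part
of~\cite[Theorem~1.1]{Go}.

Finally, if $K$ is an $L$--space knot of genus $g$, then
$\tau(K)=g$~\cite{OSlens}, and by~\cite{He, Ra} (see also~\cite{RR})
\begin{equation}\label{e:simple}
\dim\hfk(S^3_n(K),K_n)=n\qquad\text{for every integer } n\geq 2g.
\end{equation}

\section{Rotating past the meridian}\label{s:rot}

In this section $K$ is an arbitrary knot. Suppose that $M$ is contained in a
closed, oriented 3--manifold $X$ with a taut pair $(\xi_-,\xi_+)$, and that the
meridians on $T=\del M$ are positively transverse to both $\xi_-$ and $\xi_+$.

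Identify $T$ with $\R^2/\Z^2$ so that the meridians are linear, and view $\mu$
and $\lambda$ as constant vector fields. Fix an integer $n\geq 2g$ so large
that
\[
v=(n-1)\mu+\lambda
\]
is also positively transverse to $\xi_\pm$ along $T$. Let $(\varphi,w)$ be the
coordinates on $T$ with $\del_\varphi=v$ and $\del_w=\mu$, and let $t$ be a
collar coordinate which vanishes on $T$ and increases as we leave $M$. The
restrictions of $\xi_\pm$ to $T$ are defined by forms
\[
d\varphi+k_\pm(\varphi,w)\,dw,\qquad k_\pm>0.
\]

For a function $k=k(\varphi,w,t)$, the form $\alpha=d\varphi+k\,dw$ satisfies
\[
\alpha\wedge d\alpha=\del_tk\;d\varphi\wedge dt\wedge dw .
\]
It is a positive contact form if $\del_tk<0$, and a negative one if
$\del_tk>0$. To check the sign, note that the standard positive form near a
transverse knot takes the values $\rho^2$ on $\mu$ and $1$ on $\lambda$, where
$\rho$ is the distance from the knot. For this form
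$k=\rho^2/((n-1)\rho^2+1)$, which decreases towards the knot.

A torus $T\times\{t\}$ on which $k$ is constant has a linear characteristic
foliation, whose slope $s$ is given by
\begin{equation}\label{e:slope}
k=\frac1{n-1-s}.
\end{equation}
Thus small positive values of $k$ give very negative slopes, $k=0$ gives the
slope $\infty$, and $k=-1$ gives the slope $n$. Fix $\delta$ with
$0<\delta<\min k_+$.

\begin{prop}\label{p:close}
There are a rational homology sphere
\[
Y=M\cup (T\times[0,3])\cup S_\ell
\]
and a taut pair $(\eta_-,\eta_+)$ on $Y$ with the following properties.
\begin{enumerate}
\item On $M$, the structure $\eta_+$ differs from $\xi_+$ by an isotopy which
is supported near $T$ and fixes $T$.
\item On $T\times[0,3]$ we have $\eta_+=\ker(d\varphi+k\,dw)$, with
$\del_tk<0$.
\item On $T\times[1,2]$ the function $k$ depends only on $t$, and decreases
from $\delta$ to $-2$.
\end{enumerate}
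\end{prop}

\begin{proof}
We first choose $Y$. Glue $S_\ell$ to $T\times\{3\}$, compatibly with the
orientations, so that its fibers match the orbits of $\del_\varphi$. Orient the
fibers accordingly. Up to sign, the curve $m_e$ becomes $\mu-c_ev$ for an
integer $c_e$. As $e$ runs from $2-\ell$ to $-2$, the numbers $c_e$ run through
$\ell-3$ consecutive integers. This set of integers can be translated at will
by composing the gluing map with Dehn twists along the fiber. At most one of
these gluings identifies the rational longitudes of $M$ and $S_\ell$. So, for
$\ell$ large, we can choose the gluing so that $Y$ is a rational homology
sphere and
\[
c_{e_+}\leq -3,\qquad c_{e_-}\geq\max k_-+1
\]
for some $e_+,e_-$ between $2-\ell$ and $-2$.

By Theorem~\ref{t:LM}, there are a positive contact structure on $Z(e_+,\ell)$
and a negative one on $Z(e_-,\ell)$ which are transverse to the fibers.
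Co--orient them by the fibers, and remove a thin fibered tube around a regular
fiber from each manifold. This gives contact structures $\eta_+$ and $\eta_-$
on $S_\ell$. As a tube shrinks, the characteristic line field on its boundary
converges to the direction of its meridian. Hence we may assume that the
restrictions of $\eta_\pm$ to $T\times\{3\}$ are defined by
$d\varphi+k'_\pm dw$, with $|k'_\pm-c_{e_\pm}|<1$. Therefore
\begin{equation}\label{e:ineq}
k'_+<-2<\delta<k_+\qquad\text{and}\qquad k'_->k_- .
\end{equation}

Let $W\subset Y$ be the union of $S_\ell$, of $T\times[0,3]$, and of a collar
of $T$ in $M$ which is so thin that $\del_\varphi$ is positively transverse to
$\xi_\pm$ on it. Then $W$ is connected, and carries a circle action whose
orbits are the fibers.

Consider a contact structure which is transverse to the fibers near
$T\times\{0\}$ or $T\times\{3\}$. It contains a vector field of the form
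$\del_t+a\,\del_\varphi$. Straightening this field gives an isotopy along the
fibers, supported near the torus and fixing it, after which $\del_t$ is
Legendrian near the torus. Apply such isotopies, separately, to the two
structures $\xi_\pm$ on $M$ and to the two structures $\eta_\pm$ on $S_\ell$.
The isotopies are supported in the interior of $W$, and they preserve
transversality to the fibers. All four structures now have the form
$\ker(d\varphi+k\,dw)$ near the two tori.

By~\eqref{e:ineq}, the two positive structures can be joined across
$T\times[0,3]$ by a function $k$ with $\del_tk<0$ which satisfies~(3).
Similarly, the two negative structures can be joined by a function with
$\del_tk>0$. This defines $\eta_\pm$ on $Y$, and (1)--(3) hold.

It remains to see that the pair is taut. Call a path \emph{positive} if it is
positively transverse to both $\eta_-$ and $\eta_+$. A concatenation of
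positive paths can be smoothed to a positive path, because the positive vectors
at a point form an open, convex cone. The fibers of $W$ are positive, so every
point of $W$ lies on a positive loop. Moreover, any two points of $W$ are
joined by a positive path: if $\gamma\colon[0,1]\to W$ is any smooth path
between them, then $u\mapsto e^{2\pi iNu}\cdot\gamma(u)$ is positive for every
large integer $N$.

Now let $x\in M\setminus W$, and take a loop in $X$ through $x$ which is
positively transverse to $\xi_\pm$. If it misses $W\cap M$, it stays in
$M\setminus W$ and is a positive loop in $Y$. Otherwise it contains an arc
through $x$ with interior in $M\setminus W$ and endpoints on $\del W$. This arc
is positive, and we close it up by a positive path in $W$.
\end{proof}

Let $m<0$ be an integer with $1/(n-1-m)<\delta$. By~\eqref{e:slope}, the layer
$T\times(1,2)$ contains linearly foliated tori of slopes $m$, $\infty$ and $n$,
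in this order. Perturb them to convex tori $T_m$, $T_\infty$, $T_n$ with two
dividing curves each. They bound contact submanifolds
\[
M_m\subset M_\infty\subset M_n
\]
of $(Y,\eta_+)$, each diffeomorphic to $M$. Lemma~\ref{l:sub} gives:

\begin{cor}\label{c:EH}
$EH(M_n)\neq0$.\qed
\end{cor}

\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

We keep the notation of Section~\ref{s:rot}. Suppose that $T\times\{t\}$, with
$1<t<2$, is linearly foliated by circles of slope $s$. Cut $Y$ along this
torus, keep the side containing $M$, and collapse each of the circles to a
point. The result is $S^3_s(K)$. It carries an induced contact structure, for
which the image of the torus is a transverse knot and the rest of the linear
layer is a standard neighborhood of that knot (this is a contact cut~\cite{Le}).

For $s=\infty$ we obtain a contact structure $\xi$ on $S^3$, with a transverse
knot $\mathcal K$ of type $K$. The transverse orientation of $\mathcal K$
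agrees with $\lambda$, because $\alpha(\lambda)=\alpha(v)=1$ where $k=0$. For
$s=n$ we obtain a contact structure $\xi'$ on $S^3_n(K)$. Note that $\xi$,
$\mathcal K$ and $\xi'$ do not depend on $m$.

\begin{prop}\label{p:tight}
If $K$ is an $L$--space knot, then $\xi$ is tight and
$\slk(\mathcal K)=2g-1$.
\end{prop}

\begin{proof}
Between the slopes $m$ and $n$ the contact planes stay transverse to $v$, so
they turn by less than $\pi$. Therefore the solid tori
\[
V=S^3\setminus\operatorname{int}M_m,\qquad
V'=S^3_n(K)\setminus\operatorname{int}M_m,\qquad
V''=S^3_n(K)\setminus\operatorname{int}M_\infty
\]
are tight, and the layer between $T_\infty$ and $T_n$ is a basic slice.

The two dividing curves of $\del V''$ have slope $\infty$, so each meets the
meridian of $V''$ once. Hence $V''$ is a standard neighborhood of a Legendrian
knot $L'\subset(S^3_n(K),\xi')$ of type $K_n$. The manifold $M_n$ is obtained
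from the complement $M_\infty$ of this neighborhood by attaching a basic slice
whose outer dividing curves are meridians of $L'$. By Corollary~\ref{c:EH},
\[
\widehat{\mathfrak L}(L')=EH(M_n)\neq 0
\]
for one of the two orientations of $L'$. Since $n\geq 2g$,
Equation~\eqref{e:simple} and Lemma~\ref{l:simple} imply that $c(\xi')\neq0$.

In the same way, $V$ is a standard neighborhood of a Legendrian knot
$L\subset(S^3,\xi)$ with $\tb(L)=m$. It is a Legendrian approximation of
$\mathcal K$, so the values of $\tb(L)-\rot(L)$ for its two orientations are
\begin{equation}\label{e:two}
\slk(\mathcal K)\qquad\text{and}\qquad 2m-\slk(\mathcal K).
\end{equation}
The structure $\xi'$ is obtained from $\xi$ by replacing $V$ with the tight
solid torus $V'$, that is, by a contact $(n-m)$--surgery along $L$. Thus
$\xi'=\xi^-_{n-m}(L)$ for one of the orientations of $L$. By
Theorem~\ref{t:surgery}, $\xi$ is tight, and one of the numbers~\eqref{e:two}
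equals $2\tau(K)-1=2g-1$. We are free to choose $m$ so negative that the second
number is negative. Hence $\slk(\mathcal K)=2g-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\cF$ be the restriction of a taut foliation of the closed manifold $X$.
This is not the foliation of $S^1\times S^2$ by spheres. Otherwise $M$ would
fiber over the circle with planar fibers, and $K$ would be trivial. By
Theorem~\ref{t:approx} there is a taut pair $(\xi_-,\xi_+)$ on $X$ as close to
the foliation as we like. In particular we may assume that the meridians are
positively transverse to $\xi_\pm$, so that Proposition~\ref{p:tight} applies.

Call a co--oriented plane field on $M$ \emph{admissible} if the meridians of
$\del M$ are positively transverse to it. Identify $M$ with
$M'=M\cup(T\times[0,1])$ by stretching a collar. Since $\xi_+$ is close to
$T\cF$, and $k>0$ on $T\times[0,1]$, the field $T\cF$ is homotopic to
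$\xi|_{M'}$ through admissible plane fields.

The manifold $M'$ is the complement of a standard neighborhood of $\mathcal K$.
Along $\del M'$, the section of $\xi$ which directs the characteristic
foliation is homotopic to the radial section $\del_t$. The relative Euler
number of $\xi$ on $\Sigma$ with respect to the radial section is
$-\slk(\mathcal K)$. Therefore
\[
\langle e(\cF),[\Sigma]\rangle=-\slk(\mathcal K)=1-2g .
\]

For the second statement, note that the co--oriented planes positively
transverse to a given vector form a convex set. So we may normalize all
admissible plane fields to agree on $\del M$, and extend them to $S^3$ by one
fixed plane field on the solid torus, modelled on the standard neighborhood of
a transverse knot. The extension of $T\cF$ is homotopic to $\xi$, hence to
$\xi_{st}$.

Let $\cF_0$ be the fibration of $M$. It satisfies the hypotheses of the
theorem, so all the above applies to it as well. The first obstruction to a
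homotopy between $T\cF$ and $T\cF_0$ relative to $\del M$ lies in
$H^2(M,\del M;\Z)\cong\Z$. Its double is $e(\cF)-e(\cF_0)=0$, so it vanishes.
After a homotopy, the two fields therefore differ only inside a ball, by an
element $j\in\pi_3(S^2)\cong\Z$. The Hopf invariants of their extensions to
$S^3$ differ by $j$. Both extensions are homotopic to $\xi_{st}$, so $j=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:closed}]
Identify $M$ with the complement of a thin tube around $K_r$, and orient $K$ so
that $\mu$ is homologous to $q[K_r]$ in the tube. If the tube is thin enough,
the linear curves parallel to $\mu$ on its boundary are positively transverse
to $\cF$. Hence Theorem~\ref{t:main} applies, with $X=S^3_r(K)$.

Extend the vector field $\mu$ over the tube as the generator of a linear circle
action. For a thin tube it is everywhere positively transverse to $\cF$. Given
two foliations as in the statement, we can use the same tube for both. By
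convexity, the homotopy on $M$ provided by Theorem~\ref{t:main} then extends
over the tube.

To compute the Euler class, take the section of $T\cF$ along $\del M$ which is
tangent to $\del M$. It extends over the tube with $K_r$ as its zero set, of
index $+1$. By Theorem~\ref{t:main}, it extends over $M$ with a zero set
homologous to $(1-2g)\mu$. Thus
\[
PD\,e(\cF)=[K_r]+(1-2g)q[K_r].
\]
The last assertion follows because $[K_r]$ generates
$H_1(S^3_r(K);\Z)\cong\Z/p\Z$.
\end{proof}

\begin{rem}\label{r:cable}
Let $K$ be the $(2,1)$--cable of the right--handed trefoil. It is fibered and
strongly quasipositive, with $g=2$, but it is not an $L$--space knot. Take a
rational $r$ with $2<r<4$, and consider the real cohomology class on the cable
space with values $1$ on $\mu$ and $-r$ on $\lambda$. It is negative on the
Seifert fiber $2\mu+\lambda$. Hence it defines a foliation of the cable space
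which is negatively transverse to the Seifert fibers, and which meets the
companion torus in circles of slope $r/4<1$. This foliation extends over the
exterior of the trefoil, positively transverse to its Seifert
fibers~\cite{Na}. We get a taut foliation $\cF$ transverse to the meridians.
The fiber surface of $K$ consists of two punctured tori and a pair of pants,
so
\[
\langle e(\cF),[\Sigma]\rangle=-1-1+1=-1\neq 1-2g .
\]
\end{rem}

\end{document}
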